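\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\hgt}{ht}

\def\RR{{\mathbf R}}
\def\AA{{\mathbf A}}
\def\BB{{\mathbf B}}
\def\SS{{\mathbf S}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
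\def\M{\mathfrak{M}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\eps{\varepsilon}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\sc The Range of the Bi-Canonical Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(r,c,b)$ that occur as the type, the canonical degree and the bi-canonical degree of a one-dimensional Cohen-Macaulay local ring, and we realize each of them by a numerical semigroup ring. This replaces the Comparison Conjecture of Ghezzi, Goto, Hong, Hutson and Vasconcelos, which is known to fail, by an optimal inequality valid in every dimension. It also answers the question of Herzog and Kumashiro on rings of type four. For the algebra $\m:\m$, we extend the formula for the canonical degree to the non-local case and obtain sharp bounds for the type and the bi-canonical degree.
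\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\RR,\m)$ be a Cohen-Macaulay local ring of positive dimension, and suppose that its canonical module is isomorphic to an ideal $\C$. Three integers record how far $\C$ is from being principal: the type $r(\RR)$, the canonical degree $\cdeg(\RR)$ of \cite{GGHV}, and the bi-canonical degree $\bideg(\RR)$ of \cite{GGHHV}. In dimension one the two degrees are
\[ \cdeg(\RR)=\rme_0(\C)-\lambda(\RR/\C), \qquad \bideg(\RR)=\lambda(\C^{**}/\C), \]
and the second is also the residue of $\RR$ in the sense of \cite{HHS1}. Our goal is to find all the relations among these three integers.

\medskip

Ghezzi, Goto, Hong, Hutson and Vasconcelos \cite[Theorem 8.3]{GGHHV} proved that if $\RR$ has dimension one and is not a DVR, and if $\AA=\m:\m$ is local with residue degree $e$ over $\RR$, then
\begin{equation}\label{old}
\cdeg(\AA)=e^{-1}\big(\cdeg(\RR)+\rme_0(\m)-2\,r(\RR)\big).
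\end{equation}
They left open the corresponding problems for $r(\AA)$ and $\bideg(\AA)$. They also showed that $\bideg(\RR)=1$ if $\cdeg(\RR)=r(\RR)-1>0$ \cite[Theorem 4.2]{GGHHV}, and proposed the Comparison Conjecture, $\bideg(\RR)\le \cdeg(\RR)$ \cite[Conjecture 3.2]{GGHHV}. For numerical semigroup rings this inequality is a question of Herzog, Hibi and Stamate, who verified it for three generators \cite[Question 1.3, Proposition 2.2]{HHS2}. The closest work to ours is that of Herzog and Kumashiro \cite[Section 2]{HKu}. They proved the inequality for numerical semigroup rings of type at most $3$, gave a ring of type $5$ with $\cdeg=8$ and $\bideg=9$, and asked about type $4$. An account is given in \cite[Section 9]{GH}. To our knowledge, the correct form of the comparison has remained unknown.

\medskip

The paper proceeds as follows. In Section 2 we collect the facts about duality that we need, and introduce the function that governs the problem. For $r\ge2$ and $c\ge r-1$, write $\lfloor c/2\rfloor=q(r-1)+s$ with $0\le s<r-1$, and set
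\begin{equation}\label{beta}
\beta(r,c)=\begin{cases}
\displaystyle 1+\binom{c-r+2}{2} & \mbox{if } c\le 2r-2,\\[10pt]
\displaystyle c+q\binom{r-2}{2}+\binom{s-1}{2} & \mbox{if } c\ge 2r-2,
\end{cases}
\end{equation}
where $\binom{s-1}{2}$ is read as $0$ when $s=0$. Section 3 contains the key estimate, a bound for the length of an Artinian ring that acts faithfully on a module with a nondegenerate symmetric form.

\medskip

Sections 4 and 5 prove the two halves of the main result (Theorems~\ref{upper} and~\ref{main}): \emph{there is a non-Gorenstein ring $\RR$ of dimension one with $r(\RR)=r$, $\cdeg(\RR)=c$ and $\bideg(\RR)=b$ if and only if}
\[ r\ge 2,\qquad c\ge r-1,\qquad 1\le b\le \beta(r,c), \]
\emph{and it can then be chosen to be a numerical semigroup ring.} An optimal bound in every dimension follows (Theorem~\ref{alldim} and Corollary~\ref{sharp}). In particular, a ring of type $r\ge 2$ satisfies
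\[ \bideg(\RR)\le \frac{r^2-r+2}{4(r-1)}\,\cdeg(\RR), \]
and the constant is the best possible for every $r$. When the type is not restricted, the largest bi-canonical degree for a given canonical degree $c$ is asymptotic to $c^2/8$. The Comparison Conjecture holds if $r\le 3$ or $c\le 5$, and it fails for $r=4$, $c=6$ (Example~\ref{typefour}).

\medskip

In Section 6 we return to $\AA=\m:\m$. We remove from \eqref{old} the hypothesis that $\AA$ is local, and we bound $r(\AA)$ and $\bideg(\AA)$ in terms of $\RR$ (Theorem~\ref{mm}). Every pair of values allowed by the main result occurs for $\AA$, even among rings $\RR$ that share their multiplicity, their type and both degrees (Theorem~\ref{mmsharp}). Thus these four invariants give no formula like \eqref{old} for $r(\AA)$ or $\bideg(\AA)$.

\section{Setting up the comparison}

\noindent We write $\lambda$ for length, $\nu$ for the minimal number of generators, $\rme_0(I)$ for the multiplicity of an $\m$-primary ideal $I$, and $\deg$ for the multiplicity with respect to $\m$. The set $\NN$ contains $0$. Colons of fractional ideals are taken in the total ring of fractions $Q$. In arbitrary dimension the degrees are given by the finite sums
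\begin{equation}\label{sums}
\begin{aligned}
\cdeg(\RR)&=\sum_{\hgt\p=1}\cdeg(\RR_\p)\deg(\RR/\p),\\
\bideg(\RR)&=\sum_{\hgt\p=1}\bideg(\RR_\p)\deg(\RR/\p);
\end{aligned}
\end{equation}
see \cite[Theorem 2.2]{GGHV} and \cite[Theorem 3.1]{GGHHV}.

The following facts are known. For (1) and (2) see \cite{HK} or \cite[Sections 3.3 and 3.5]{BH}, and for (3) see \cite[Section 2]{GGHHV}.

\begin{Theorem}\label{facts}
Let $(\RR,\m)$ be a Cohen-Macaulay local ring of dimension $1$, and let $K$ be a fractional ideal isomorphic to its canonical module.
\begin{enumerate}[{\rm (1)}]
\item We have $K:K=\RR$. If $I\subset J$ are regular fractional ideals, then $K:(K:I)=I$ and $\lambda(J/I)=\lambda((K:I)/(K:J))$.
\item The module $Q/K\simeq H^1_\m(K)$ is the injective hull of $\RR/\m$.
\item We have $\bideg(\RR)=\lambda(\RR/\tr(K))$, where $\tr(K)=K(\RR:K)$. Each of $\cdeg(\RR)$ and $\bideg(\RR)$ vanishes exactly when $\RR$ is Gorenstein.
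\end{enumerate}
\end{Theorem}

\subsubsection*{The bounding functions}
For $h\in\NN$ put $\psi(h)=\sum_{j=3}^h(j-2)$. Thus $\psi(0)=0$, $\psi(h)=\binom{h-1}{2}$ for $h\ge1$, and $\psi$ is convex and nondecreasing. For $n\ge1$ and $c\ge0$, write $\lfloor c/2\rfloor=qn+s$ with $0\le s<n$ and define
\[ \Phi_n(c)=c+q\,\psi(n)+\psi(s),\qquad \Phi(c)=c+\psi(\lfloor c/2\rfloor). \]
The second line of \eqref{beta} is $\Phi_{r-1}(c)$. The two lines agree at $c=2r-2$, because $2n+\psi(n)=1+\binom{n+1}{2}$.

\begin{Lemma}\label{Phi}
Let $n\ge 1$ and $c,c'\ge0$.
\begin{enumerate}[{\rm (1)}]
\item The number $\Phi_n(c)-c$ is the maximum of $\sum_{j=3}^n(j-2)a_j$ over all integers $a_1\ge\cdots\ge a_n\ge0$ with $2\sum_j a_j\le c$. It is attained at the balanced sequence $a_1=\cdots=a_s=q+1$, $a_{s+1}=\cdots=a_n=q$.
\item We have $\Phi_n(c)\le\Phi_{n+1}(c)\le\Phi(c)$, with equalities if $n\ge\lfloor c/2\rfloor$.
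\item We have $\Phi_n(c)+\Phi_n(c')\le\Phi_n(c+c')$, and likewise for $\Phi$.
\item We have $\Phi_n(c)\le \dfrac{n^2+n+2}{4n}\,c$, with equality if $2n$ divides $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $i\ge 1$ let $h_i$ be the number of $j$ with $a_j\ge i$. Then $0\le h_i\le n$, $\sum h_i\le\lfloor c/2\rfloor$, and the sum in question is $\sum\psi(h_i)$. If $0<h_i\le h_l<n$ with $i\ne l$, then by convexity replacing $(h_i,h_l)$ with $(h_i-1,h_l+1)$ does not decrease this sum. Since $\psi$ is also nondecreasing, the sum is at most $q\psi(n)+\psi(s)$, which is its value at the balanced sequence.

Part (2) follows from (1) by appending a zero to a sequence, and part (3) by adding two sequences termwise. For (4), convexity gives $\psi(s)\le s\psi(n)/n$. Hence $\Phi_n(c)\le c+c\,\psi(n)/(2n)$, which is the stated bound.
\end{proof}

\section{Modules with a symmetric form}

\noindent In this section $(\BB,\n)$ is an Artinian local ring, $E$ is the injective hull of $\BB/\n$, and $M$ is a finitely generated faithful $\BB$-module with a symmetric bilinear form
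\[ \form{\cdot}{\cdot}: M\times M\longrightarrow E. \]
We assume that the form is nondegenerate, that is, $M\to\Hom(M,E)$ is injective. Comparing lengths, this map is then bijective. For $X,X'\subset M$ we write $\form{X}{X'}$ for the submodule of $E$ generated by the values of the form on $X\times X'$. By Matlis duality,
\begin{equation}\label{matlis}
\lambda(U)=\lambda(\BB/\ann U)\quad\mbox{for every submodule } U\subset E.
\end{equation}
By nondegeneracy, $\form{x}{M}$ has the same annihilator as $x$. Therefore
\begin{equation}\label{lengths}
\lambda(\form{x}{M})=\lambda(\BB x)\quad\mbox{for } x\in M,\qquad \lambda(\form{M}{M})=\lambda(\BB).
\end{equation}

The problem of bounding a commutative ring by a faithful module goes back to Schur \cite{Schur}. Gulliksen \cite{Gu} proved that $\lambda(\BB)\le\lambda(M)$ for every faithful module when $\BB$ has type at most $3$, and this is the tool used in \cite{HKu}. For algebras over $\mathbb C$, our setting is that of commuting symmetric matrices. There the bound in terms of $\lambda(M)$ alone belongs to the theory of abelian subalgebras in symmetric spaces (see \cite{CMPP}), and we claim no novelty for that special case. We need a bound that holds over any Artinian local ring and takes the number of generators into account.

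\begin{Theorem}\label{key}
If $M$ can be generated by $n$ elements, then $\lambda(\BB)\le\Phi_n(\lambda(M))$.
\end{Theorem}

\begin{proof}
\emph{Step 1: generic generators.} Let $g_1,\ldots,g_n$ generate $M$. Let $T=(T_{il})$, with $0\le i\le n$ and $1\le l\le n$, be a matrix of indeterminates, and put $\BB'=\BB[T]_{\n\BB[T]}$. This is a flat local extension of $\BB$ with maximal ideal $\n\BB'$. Tensoring with it preserves lengths, socles, faithfulness and nondegeneracy. In particular $E\otimes\BB'$ has a simple socle and length $\lambda(\BB')$, so it is the injective hull of the residue field. We may thus replace $\BB,M,E$ by their extensions. Put
\[ x_i=\sum_{l=1}^n T_{il}\,g_l\qquad (0\le i\le n). \]
The maximal minors of $T$ are units, so any $n$ of the elements $x_0,\ldots,x_n$ generate $M$. Let $X_0=0$ and $X_l=\BB x_1+\cdots+\BB x_l$. For $1\le l\le n$ set
\[ p_l=\lambda(X_l/X_{l-1}),\qquad f_l=\lambda\big(\form{x_0}{X_l}/\form{x_0}{X_{l-1}}\big). \]

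A permutation of the rows of $T$ induces an automorphism of $\BB$ and semilinear automorphisms of $M$ and $E$. These are compatible with the form, preserve lengths and permute the $x_i$. Consequently, if $i,j,h_1,\ldots,h_{l-1}$ are distinct indices and $X=\BB x_{h_1}+\cdots+\BB x_{h_{l-1}}$, then
\begin{equation}\label{symmetry}
\lambda\big((X+\BB x_j)/X\big)=p_l,\qquad \lambda\big(\form{x_i}{X+\BB x_j}/\form{x_i}{X}\big)=f_l.
\end{equation}
The module defining $f_l$ is a quotient of the one defining $p_l$. The module defining $f_{l+1}$ is a quotient of $\form{x_0}{X_{l-1}+\BB x_{l+1}}/\form{x_0}{X_{l-1}}$, which has length $f_l$. Together with \eqref{lengths}, applied to $x_0$, this gives
\begin{equation}\label{fp}
f_l\le p_l,\qquad f_1\ge\cdots\ge f_n,\qquad p_1=f_1+\cdots+f_n.
\end{equation}
In particular,
\begin{equation}\label{lengthM}
\lambda(M)=\sum_{l=1}^n p_l=f_1+\sum_{l=2}^n(f_l+p_l).
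\end{equation}

\smallskip

\emph{Step 2: the length of $\BB$.} For each $i$, the module $\form{x_i}{M}$ is generated by the $\form{x_i}{x_j}$ with $j\ne i$. Hence $\form{M}{M}$ is generated by the $\form{x_i}{x_j}$ with $0\le i<j\le n$. Adjoin these elements one at a time, in the lexicographic order of the pairs $(i,j)$. When $\form{x_i}{x_j}$ is adjoined, the $j-1$ elements $\form{x_i}{x_h}$ with $0\le h<j$ and $h\neq i$ are already present. By \eqref{symmetry} the length grows by at most $f_j$. Thus $\lambda(\BB)\le\sum_{j=1}^n jf_j$ by \eqref{lengths}. Subtracting \eqref{lengthM} and using $f_l\le p_l$, we get
\begin{equation}\label{excess}
\lambda(\BB)-\lambda(M)\le\sum_{j=3}^n(j-2)f_j.
\end{equation}
This proves the theorem if $n\le2$. From now on let $n\ge3$.

\smallskip

\emph{Step 3: the inequality $f_1+p_2\ge 3f_2$.} For ideals $I,J$ of $\BB$ put
\[ \delta(I,J)=\lambda\big((I+J)/J\big)=\lambda(\BB/J)-\lambda\big(\BB/(I+J)\big). \]
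For any third ideal $P$, the chain $J\subset P+J\subset I+P+J$ shows that
\[ \delta(I,J)\le\delta(I,P)+\delta(P,J). \]
We apply this to
\[ I=\ann\form{x_0}{x_1},\qquad J=\ann\form{x_0}{x_2},\qquad P=\{a\in\BB\mid ax_0\in\BB x_3\}. \]
By \eqref{matlis} and \eqref{symmetry},
\[ \lambda(\BB/I)=\lambda(\BB/J)=f_1,\qquad \lambda\big(\BB/(I\cap J)\big)=f_1+f_2,\qquad \lambda(\BB/P)=p_2. \]
Hence $\delta(I,J)=\lambda(I/(I\cap J))=f_2$. Both $I$ and $P$ annihilate the module
\[ \form{x_1}{\BB x_3+\BB x_0}/\form{x_1}{\BB x_3}, \]
which is cyclic of length $f_2$. So $\lambda(\BB/(I+P))\ge f_2$, that is, $\delta(I,P)\le p_2-f_2$. The same argument with $x_2$ in place of $x_1$ gives $\lambda(\BB/(P+J))\ge f_2$, that is, $\delta(P,J)\le f_1-f_2$. Therefore $f_2\le(p_2-f_2)+(f_1-f_2)$, as claimed.

\smallskip

\emph{Step 4: conclusion.} By Step 3, \eqref{fp} and \eqref{lengthM},
\[ \lambda(M)\ge 4f_2+2(f_3+\cdots+f_n). \]
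Thus $(f_2,f_2,f_3,\ldots,f_n)$ is one of the sequences in Lemma~\ref{Phi}-(1) for $c=\lambda(M)$. The assertion now follows from \eqref{excess}.
\end{proof}

When $M$ needs many generators, an elementary count does better.

\begin{Proposition}\label{many}
If $t=\lambda(M)-\nu(M)$, then $\lambda(\BB)\le1+\binom{t+1}{2}$.
\end{Proposition}

\begin{proof}
Since $M\simeq\Hom(M,E)$, the socle of $M$ has length $\nu(M)$. Choose a chain $\Soc M=M_0\subset\cdots\subset M_t=M$ with simple quotients, and write $M_i=M_{i-1}+\BB y_i$. As $\form{M_0}{M}\subset\Soc E$, we have
\[ \form{M}{M}\subset\Soc E+\sum_{i\le j}\BB\form{y_i}{y_j},\qquad \n\form{y_i}{y_j}\subset\Soc E+\sum_{h<i}\BB\form{y_h}{y_j}. \]
Start from $\Soc E$, which has length $1$, and adjoin the $\form{y_i}{y_j}$ with $i\le j$ in lexicographic order. Each of them raises the length by at most $1$. Now use \eqref{lengths}.
\end{proof}

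\section{Maximal values of the bi-canonical degree}

\noindent We apply Section 3 to the cokernel of an embedding of $\RR$ into its canonical module. The idea of viewing this cokernel as a faithful module over an Artinian quotient of $\RR$, in order to bound the residue, is taken from \cite{HKu}. Its self-duality is also known (see for instance \cite[Section 2]{AKS}). What we use in addition is that the duality is symmetric.

\begin{Theorem}\label{upper}
Let $(\RR,\m)$ be a one-dimensional Cohen-Macaulay local ring with a canonical ideal $\C$, and suppose that $\RR$ is not Gorenstein. Put $r=r(\RR)$ and $c=\cdeg(\RR)$. Then $c\ge r-1$ and
\[ 1\le\bideg(\RR)\le\min\left\{\Phi_{r-1}(c),\ 1+\binom{c-r+2}{2}\right\}. \]
In particular $\bideg(\RR)\le\beta(r,c)$.
\end{Theorem}

\begin{proof}
The lower bound for $\bideg(\RR)$ is in Theorem~\ref{facts}-(3). Passing to $\RR[X]_{\m\RR[X]}$ changes none of the three invariants, so we may assume that the residue field is infinite. Let $(a)$ be a reduction of $\C$ and put $K=a^{-1}\C$. Then $\RR\subset K\subset\overline{\RR}$, where $\overline{\RR}$ is the integral closure of $\RR$ in $Q$. Since $\m\overline{\RR}\ne\overline{\RR}$, we have $1\notin\m K$. Thus the module $M=K/\RR$ satisfies
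\[ \lambda(M)=\lambda(\C/(a))=c,\qquad \nu(M)=r-1, \]
and in particular $c\ge r-1$. It is faithful over the Artinian local ring $\BB=\RR/(\RR:K)$.

Multiplication induces a symmetric bilinear form
\[ K/\RR\times K/\RR\longrightarrow Q/K, \]
which is nondegenerate because $K:K=\RR$. Its values lie in the submodule of $Q/K$ annihilated by $\RR:K$. By Theorem~\ref{facts}-(2), this submodule is the injective hull of the residue field over $\BB$. Hence Theorem~\ref{key} and Proposition~\ref{many} bound $\lambda(\BB)$ by the minimum in the statement. Finally $\RR:K\subset\tr(K)$ because $1\in K$, so $\bideg(\RR)\le\lambda(\BB)$ by Theorem~\ref{facts}-(3).
\end{proof}

The case $c=r-1$ recovers \cite[Theorem 4.2]{GGHHV}. The bound $\Phi_{r-1}$ persists in higher dimension.

\begin{Theorem}\label{alldim}
Let $\RR$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with a canonical ideal, and let $r\ge2$ be an integer with $r(\RR)\le r$. Then
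\[ \bideg(\RR)\le\Phi_{r-1}(\cdeg(\RR)). \]
Consequently:
\begin{enumerate}[{\rm (1)}]
\item $\bideg(\RR)\le\dfrac{r^2-r+2}{4(r-1)}\,\cdeg(\RR)$.
\item $\bideg(\RR)\le\Phi(\cdeg(\RR))$.
\item If $r(\RR)\le3$ or $\cdeg(\RR)\le5$, then $\bideg(\RR)\le\cdeg(\RR)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\p$ be a prime of height one. Then $r(\RR_\p)\le r$. By Theorem~\ref{upper} and Lemma~\ref{Phi}-(2), we have $\bideg(\RR_\p)\le\Phi_{r-1}(\cdeg(\RR_\p))$ if $\RR_\p$ is not Gorenstein; otherwise both sides vanish. Now sum as in \eqref{sums} and apply Lemma~\ref{Phi}-(3), noting that the weights $\deg(\RR/\p)$ are positive integers. Parts (1) and (2) follow from Lemma~\ref{Phi}. Part (3) holds because $\Phi_2(c)=c$ for all $c$, and $\Phi(c)=c$ for $c\le5$.
\end{proof}

\section{Monomial rings with prescribed degrees}

\noindent Fix a field $k$. Let $H\subsetneq\NN$ be a numerical semigroup, let $F=\max(\ZZ\setminus H)$ be its Frobenius number, and let $\RR=k[[H]]\subset k[[t]]$. For a monoid $\Gamma$ we put $\Gamma_+=\Gamma\setminus\{0\}$. We write $X+X'$ for a sumset and $d\cdot X$ for $\{dx\mid x\in X\}$. Set
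\[ \Omega=\{x\in\ZZ\mid F-x\notin H\},\qquad L=\Omega\setminus H,\qquad W=(\Omega+\Omega)\setminus\Omega. \]
Then $H\subset\Omega\subset\NN$, $H+\Omega=\Omega$, $F-L=L$ and $W=(L+L)\setminus\Omega$. In particular, $\Omega+\Omega$ contains every integer $\ge F$ when $L\ne\emptyset$.

The monomials $t^x$ with $x\in\Omega$ generate a canonical module $K$ with $\RR\subset K\subset k[[t]]$ \cite[Example (2.1.9)]{GW}. By Theorem~\ref{facts}-(1), we have $\RR:K=K:K^2$ and
\[ K^{**}=(K:K):(K:K^2)=\big(K:(K:K^2)\big):K=K^2:K\subset K^2. \]
Call $y\in W$ \emph{stable} if $y+L\subset\Omega+\Omega$. Counting monomials in $K/\m K$, $K/\RR$ and $K^{**}/K$, we obtain
\begin{equation}\label{dictionary}
\begin{gathered}
r(\RR)=1+|L\setminus(L+H_+)|,\qquad \cdeg(\RR)=|L|,\\
\bideg(\RR)=|\{y\in W\mid y\mbox{ is stable}\}|.
\end{gathered}
\end{equation}
We refer to $(r(\RR),\cdeg(\RR),\bideg(\RR))$ as the \emph{triple} of $H$.

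\begin{Example}\label{typefour}
Let
\[ H=\{0\}\cup\{x\in\NN\mid x\ge35,\ x\ne52,54,55,69\}. \]
This is a numerical semigroup with $F=69$, and
\[ L=\{14,15,17,52,54,55\},\qquad \Omega=\{0,14,15,17\}\cup\{x\ge35\mid x\ne69\}. \]
Since $52,54,55\in14+H$, we have $L\setminus(L+H_+)=\{14,15,17\}$. Moreover
\[ W=\{28,29,30,31,32,34,69\}. \]
All seven elements are stable, because $\Omega+\Omega$ contains every integer $\ge35$. The triple of $H$ is therefore $(4,6,7)$. So the Comparison Conjecture fails in type four, which answers the question in \cite[Section 2]{HKu}. By Theorem~\ref{alldim}-(3), no counterexample has smaller type or smaller canonical degree.
\end{Example}

\subsubsection*{A duplication}
Our semigroups will come from simpler data in a lattice.

\begin{Definition}\label{pair}
Let $\Gamma$ be a submonoid of an abelian group, let $\Lambda$ be a finite nonempty subset of the group disjoint from $\Gamma$, and put $\Delta=\Gamma\cup\Lambda$. The pair $(\Gamma,\Lambda)$ is \emph{admissible} if $\Gamma+\Lambda\subset\Delta$, and $x+\Lambda\not\subset\Delta$ for every $x\in\Lambda$. In that case we set
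\begin{gather*}
Y=(\Lambda+\Lambda)\setminus\Delta,\qquad Z=\Gamma\cap\{x-x'\mid x,x'\in\Lambda\},\qquad \Theta=\Gamma\setminus Z,\\
Y^\circ=\{y\in Y\mid y+x\in\Delta\cup Y\mbox{ and } x-y\notin\Theta\mbox{ for all }x\in\Lambda\},\\
Z^\circ=\{z\in Z\mid z-x\notin\Theta\mbox{ for all }x\in\Lambda\}.
\end{gather*}
The \emph{triple} of the pair is $\big(1+|\Lambda\setminus(\Lambda+\Gamma_+)|,\ 2|\Lambda|,\ |Y^\circ|+|Z^\circ|\big)$.
\end{Definition}

For an admissible pair, $\Delta+\Delta=\Delta\cup Y$ and $\Theta=\{u\mid u+\Delta\subset\Gamma\}$. We shall also need the following condition on a numerical semigroup:
\begin{equation}\tag{$*$}
\mbox{$F$ is odd, and the least positive element $v$ of $\Omega$ satisfies $2v\notin\Omega$.}
\end{equation}
The semigroup built in the next proof is a numerical duplication in the sense of D'Anna and Strazzanti \cite{DS1}.

\begin{Lemma}\label{duplicate}
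Let $(\Gamma,\Lambda)$ be an admissible pair in a free abelian group with basis $w_0,\ldots,w_n$. Suppose that $\Delta$ is contained in $\Sigma=\NN w_0+\cdots+\NN w_n$, that $w_0\in\Lambda$, and that $2w_0\notin\Delta$. Then some numerical semigroup satisfying $(*)$ has the same triple as $(\Gamma,\Lambda)$.
\end{Lemma}

\begin{proof}
We first move the pair into $\NN$. Let $X$ be the finite set of sums of at most three elements of $\Lambda\cup(-\Lambda)$, including $0$. For a positive integer $D$, let $\pi$ be the homomorphism to $\ZZ$ with $\pi(w_i)=D^{n+1}+D^i$. We claim that for $D$ large,
\[ x\in X,\quad y\in X\cup\Sigma,\quad \pi(x)=\pi(y)\quad\Longrightarrow\quad x=y. \]
Indeed, $D^{n+1}\le\pi(w_i)\le2D^{n+1}$, so any such $y$ lies in a finite set independent of $D$. For fixed $x\ne y$, the number $\pi(x-y)$ is a nonzero polynomial in $D$, and the claim follows.

Fix such a $D$ and an integer $g\ge\max\pi(X)$. Put
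\[ \Gamma'=\pi(\Gamma)\cup\{u\in\NN\mid u>g\},\qquad \Lambda'=\pi(\Lambda). \]
Then $\Gamma'$ is a numerical semigroup and $\Gamma'+\Lambda'\subset\Gamma'\cup\Lambda'$. The map $\pi$ is injective on $X$. An element $x\in X$ lies in $\Gamma$ (respectively in $\Lambda$) if and only if $\pi(x)$ lies in $\Gamma'$ (respectively in $\Lambda'$). All the other conditions in Definition~\ref{pair} test only elements of $X$. Hence $(\Gamma',\Lambda')$ is admissible and has the same triple.

We now drop the primes. Thus $\Gamma\subset\NN$ contains all integers greater than $g$, and the least positive element $w=\pi(w_0)$ of $\Delta$ satisfies $w\le g$ and $2w\notin\Delta$. Choose an odd integer $F>4g$ and put
\[ H=2\cdot\Gamma\ \cup\ \{F-2u\mid u\in\ZZ\setminus\Delta\}. \]
The odd elements of $H$ exceed $2g$, so a sum of two of them lies in $2\cdot\Gamma$. If $u\notin\Delta$ and $\gamma\in\Gamma$, then $u-\gamma\notin\Delta$. Hence $H$ is a numerical semigroup. Its Frobenius number is $F$, and
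\[ \Omega=2\cdot\Delta\ \cup\ \{F-2u\mid u\in\ZZ\setminus\Gamma\},\qquad L=2\cdot\Lambda\ \cup\ (F-2\cdot\Lambda). \]
In particular $|L|=2|\Lambda|$. The odd elements of $\Omega$ also exceed $2g$. So a sum of two of them lies in $2\cdot\Gamma$, and $(*)$ holds with $v=2w$.

Let $x\in\Lambda$. By the previous remark, $2x\in L+H_+$ if and only if $x\in\Lambda+\Gamma_+$. Choosing $x'\in\Lambda$ with $x+x'\notin\Delta$, we get
\[ F-2x=2x'+\big(F-2(x+x')\big)\in L+H_+. \]
By \eqref{dictionary}, the type is as asserted.

Finally, $F-2u$ lies in $\Omega+\Omega$ if and only if $u+\Delta\not\subset\Gamma$. Therefore
\[ \Omega+\Omega=2\cdot(\Delta\cup Y)\ \cup\ \{F-2u\mid u\in\ZZ\setminus\Theta\},\qquad W=2\cdot Y\ \cup\ (F-2\cdot Z). \]
For $y\in Y$, the set $2y+L$ consists of the numbers $2(y+x)$ and $F-2(x-y)$ with $x\in\Lambda$. So $2y$ is stable exactly when $y\in Y^\circ$. For $z\in Z$, the set $F-2z+L$ consists of the numbers $F-2(z-x)$ with $x\in\Lambda$, and of elements of $2\cdot\Gamma$. So $F-2z$ is stable exactly when $z\in Z^\circ$.
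\end{proof}

\begin{Proposition}\label{family}
Let $n\ge1$ and let $a_1\ge\cdots\ge a_n\ge1$ be integers. Let $p$ and $b_{ij}$, for $1\le i\le j\le n$, be integers such that
\[ 1\le p\le a_1,\qquad a_j\le p\ \mbox{ for } j\ge2,\qquad 0\le b_{ij}\le a_j,\qquad b_{11}\le p. \]
Then there is a numerical semigroup satisfying $(*)$ with triple
\[ \Big(n+1,\ \ 2\sum_{j}a_j,\ \ p+\sum_{i\le j}b_{ij}\Big). \]
\end{Proposition}

\begin{proof}
Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\ZZ^n$, and let $G=\ZZ\times\NN^{n-1}\subset\ZZ^n$. Define $h:G\to\NN$ by
\[ h(\alpha)=\begin{cases}
a_i & \mbox{if }\alpha=\eps_i\mbox{ or }\alpha=2\eps_i,\\
a_i-b_{ii} & \mbox{if }\alpha=m\eps_i\mbox{ with } m\ge3,\\
b_{ij} & \mbox{if }\alpha=\eps_i+\eps_j\mbox{ with } i<j,\\
p\,|\alpha_1| & \mbox{if }\alpha_1<0,\\
0 & \mbox{otherwise.}
\end{cases} \]
In $\ZZ^n\times\ZZ$ consider the disjoint sets
\[ \Gamma=\{(\alpha,u)\mid\alpha\in G,\ u\ge h(\alpha)\},\qquad \Lambda=\{(\eps_i,u)\mid 1\le i\le n,\ 0\le u<a_i\}. \]

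\smallskip

\emph{Step 1: the pair is admissible.} We claim that
\begin{equation}\label{mono}
h(\alpha+\eps_i)\le h(\alpha)\qquad\mbox{for all }\alpha\in G\setminus\{0\}\mbox{ and all } i.
\end{equation}
For $\alpha\in\NN^n$ this is read off from the definition. That case implies that $h\le a_1$ on $\NN^n$, and that
\begin{equation}\label{small}
h(\gamma)\le p\qquad\mbox{if }\gamma\in\NN^n\mbox{ and }\gamma_j>0\mbox{ for some } j\ge2.
\end{equation}
Now let $\alpha_1<0$. If $\alpha+\eps_i$ has negative first coordinate, then \eqref{mono} is clear. Otherwise its first coordinate is zero, so $h(\alpha+\eps_i)\le p=h(\alpha)$ by \eqref{small} and $h(0)=0$. This proves the claim.

Next we check that $h(\gamma)\le h(\alpha)+h(\alpha')$ for $\alpha,\alpha'\in G$ and $\gamma=\alpha+\alpha'$. If $\alpha,\alpha'\in\NN^n$, this follows from \eqref{mono}. If $\gamma_1<0$, it follows from the inequality $h(\alpha)\ge-p\alpha_1$, which holds on all of $G$. In the remaining case $\gamma\in\NN^n$ and, say, $\alpha_1<0$, so that $h(\alpha)\ge p$. By \eqref{small} we may assume that $\gamma_j=0$ for all $j\ge2$. Then $\alpha'$ is a positive multiple of $\eps_1$, and
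\[ h(\alpha)+h(\alpha')\ge p+a_1-b_{11}\ge a_1\ge h(\gamma). \]
Thus $\Gamma$ is a monoid.

Let $(\alpha,u)\in\Gamma$. If $\alpha\ne0$, then $(\alpha,u)+\Lambda\subset\Gamma$ by \eqref{mono}. If $\alpha=0$, then $(\alpha,u)+\Lambda\subset\Delta$, since $\Delta$ contains $(\eps_i,u')$ for all $u'\ge0$. For $(\eps_i,u)\in\Lambda$ we have $(\eps_i,u)+(\eps_i,0)\notin\Delta$. So the pair is admissible, and
\begin{align*}
Z&=\{(0,u)\mid0\le u<a_1\},\\
Y&=\{(\eps_i+\eps_j,u)\mid i\le j,\ 0\le u<h(\eps_i+\eps_j)\}.
\end{align*}
The elements $(\eps_1,0),\ldots,(\eps_n,0),(-\eps_1,1)$ form a basis of $\ZZ^n\times\ZZ$. The monoid they generate consists of the $(\alpha,u)$ with $\alpha\in G$ and $u\ge\max\{0,-\alpha_1\}$, so it contains $\Delta$. Hence Lemma~\ref{duplicate} applies with $w_0=(\eps_1,0)$.

\smallskip

\emph{Step 2: the triple of the pair.} Clearly $|\Lambda|=\sum a_j$. By the description of $Z$, the set $\Lambda\setminus(\Lambda+\Gamma_+)$ consists of the $n$ elements $(\eps_i,0)$.

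Let $z=(0,u)\in Z$ and $x=(\eps_l,u')\in\Lambda$. Then $z-x\in\Theta$ if and only if $l=1$ and $u-u'\ge p$. So $z\in Z^\circ$ exactly when $u<p$, and $|Z^\circ|=p$.

Let $y=(\eps_i+\eps_j,u)\in Y$ with $i\le j$. The set $y+\Lambda$ does not meet $Y$. It is contained in $\Delta$ if and only if $u\ge h(\eps_i+\eps_j+\eps_l)$ for all $l$. This always holds if $i<j$, and for $i=j$ it means $u\ge a_i-b_{ii}$. In both cases exactly $b_{ij}$ values of $u$ qualify.

We show that each qualifying $y$ lies in $Y^\circ$. Suppose that $x-y\in\Gamma$ for some $x=(\eps_l,u')\in\Lambda$. The vector $\eps_l-\eps_i-\eps_j\in G$ has coordinate sum $-1$, so its first coordinate is negative. Hence $u'-u\ge p$. If $l\ge2$, this contradicts $u'<a_l\le p$. If $l=1$, then $i=j=1$, and $u'-u<a_1-(a_1-b_{11})\le p$ is again a contradiction. Therefore $|Y^\circ|=\sum_{i\le j}b_{ij}$.
\end{proof}

\subsubsection*{Two modifications}
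Proposition~\ref{family} yields only even canonical degrees $c\ge2r-2$. The other values are reached by the next two lemmas. In their proofs, $\Omega'$, $L'$ and $W'$ denote the sets attached to a semigroup $H'$.

\begin{Lemma}\label{odd}
If $H$ satisfies $(*)$ and has triple $(r,c,b)$, then some numerical semigroup has triple $(r,c+1,b+1)$.
\end{Lemma}

\begin{proof}
Since $2v\notin\Omega$, we have $v\in L$ and $F-2v\in H$. As $F$ is odd, $F-2v>0$. Put
\[ U=\{-v\}\cup\{u\in\ZZ\mid u>0,\ u\ne v\},\qquad H'=2\cdot H\ \cup\ (F+2\cdot U)\subset\NN. \]
The elements of $H_+$ exceed $v$ and differ from $2v$, so $U+H\subset U$. For $u,u'\in U$, the number $-u-u'$ is either $2v$ or a nonzero integer less than $v$. It is not in $\Omega$, so $F+u+u'\in H$. Hence $H'$ is a numerical semigroup. Its largest odd gap is $F+2v<2F$, so its Frobenius number is $2F$. Let $U_0=U\cup\{0\}$. Since $\ZZ$ is the disjoint union of $U_0$ and $-U$, we get
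\[ \Omega'=2\cdot\Omega\ \cup\ (F+2\cdot U_0),\qquad L'=2\cdot L\ \cup\ \{F\}. \]
Thus the canonical degree is $c+1$.

We have $F=2v+(F-2v)\in L'+H'_+$. Suppose that $x\in L$ and that $2x$ is the sum of odd elements of $L'$ and $H'$. Then $x=F+u$ with $u\in U$. As $x<F$, this forces $x=F-v=v+(F-2v)\in L+H_+$. So for every $x\in L$, we have $2x\in L'+H'_+$ if and only if $x\in L+H_+$. Thus the type is $r$.

For $u,u'\in U_0$, the number $-u-u'$ is $2v$ or at most $v$, so it is not in $H_+$. Hence $F+u+u'\in\Omega\cup\{F\}\subset\Omega+\Omega$. Also $U_0+\Omega=\{-v\}\cup\NN$. It follows that
\[ \Omega'+\Omega'=2\cdot(\Omega+\Omega)\ \cup\ \{F-2v\}\ \cup\ (F+2\cdot\NN),\qquad W'=2\cdot W\ \cup\ \{F+2v\}. \]
For $y\in W$ we have $2y+F\in\Omega'+\Omega'$, so $2y$ is stable if and only if $y$ is. The element $F+2v$ is stable, because its sum with an element of $L'$ lies in $F+2\cdot\NN$ or exceeds $2F$. Thus the bi-canonical degree is $b+1$.
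\end{proof}

\begin{Lemma}\label{pad}
Suppose that $H$ has odd Frobenius number and triple $(r,c,b)$ with $c>0$. Then for every $m\ge1$, some numerical semigroup has triple $(r+m,c+m,b)$.
\end{Lemma}

\begin{proof}
Write $F=2f+1$ and $d=m+1$, and put
\[ H'=d\cdot H\ \cup\ \{x\in\NN\mid x>d(f+1),\ d\nmid x\}. \]
This set contains all integers greater than $dF$, and it is a numerical semigroup with Frobenius number $dF$. With $X=\{df+1,\ldots,df+m\}$ we have
\[ \Omega'=d\cdot\Omega\ \cup\ \{x\in\NN\mid x>df,\ d\nmid x\},\qquad L'=d\cdot L\ \cup\ X. \]
So the canonical degree is $c+m$.

An element of $H'$ not divisible by $d$ exceeds $\max X$, and two elements of $X$ differ by less than $d$. Hence $X$ does not meet $L'+H'_+$. The sum of an element of $X$ and an element of $H'$ not divisible by $d$ exceeds $dF$. Hence, for $x\in L$, we have $dx\in L'+H'_+$ if and only if $x\in L+H_+$. So the type is $r+m$.

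An element of $\Omega'+\Omega'$ not divisible by $d$ exceeds $df$, so it lies in $\Omega'$. A multiple of $d$ that is a sum of two elements of $\Omega'$ not divisible by $d$ exceeds $2df$. It is therefore at least $dF$, and lies in $d\cdot(\Omega+\Omega)$. Thus
\[ \Omega'+\Omega'=\Omega'\cup d\cdot(\Omega+\Omega),\qquad W'=d\cdot W. \]
Since $W'+X\subset\Omega'$, an element $dy\in W'$ is stable if and only if $y$ is.
\end{proof}

\subsubsection*{The range of the degrees}
We can now prove the main result.

\begin{Theorem}\label{main}
For integers $r,c,b$ and any field $k$, the following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item Some non-Gorenstein one-dimensional Cohen-Macaulay local ring $\RR$ with a canonical ideal has $r(\RR)=r$, $\cdeg(\RR)=c$ and $\bideg(\RR)=b$.
\item Some non-Gorenstein numerical semigroup ring $k[[H]]$ has these invariants.
\item $r\ge2$, $c\ge r-1$ and $1\le b\le\beta(r,c)$.
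\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{upper}. Assume (3), and put $n=r-1$.

\smallskip

\emph{Case 1: $c=2m$ with $m\ge n$.} Fix $a_1\ge\cdots\ge a_n\ge1$ with sum $m$. In Proposition~\ref{family}, start with $p=\max\{1,a_2,\ldots,a_n\}$ and all $b_{ij}=0$. Raise $p$ to $a_1$, and then raise each $b_{ij}$ to $a_j$, one unit at a time. This produces every bi-canonical degree from $\max\{1,a_2,\ldots,a_n\}$ up to
\[ a_1+\sum_{j=1}^n ja_j=c+\sum_{j=3}^n(j-2)a_j. \]
The sequence $(m-n+1,1,\ldots,1)$ therefore gives all $b$ with $1\le b\le c$. The balanced sequence of Lemma~\ref{Phi}-(1) has positive terms, and it gives all $b$ with $c\le b\le\Phi_n(c)=\beta(r,c)$. All these semigroups satisfy $(*)$.

\smallskip

\emph{Case 2: $c$ is odd and $c>2n$.} Here $\beta(r,c)=\beta(r,c-1)+1$. If $b\ge2$, apply Lemma~\ref{odd} to the triple $(r,c-1,b-1)$ from Case 1. If $b=1$ and $r\ge3$, apply Lemma~\ref{pad} with $m=1$ to the triple $(r-1,c-1,1)$ from Case 1.

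If $b=1$ and $r=2$, let $e=2c+1$ and let $H$ be generated by $e,e+1,e+2$. Then $H$ is the union of the integer intervals $[je,je+2j]$ for $j\ge0$. Hence $F=ce-1$, $L=\{je+2j+1\mid0\le j<c\}$ and $K=\RR+\RR t$. As $t^e,t^{e+1}\in\RR:K$, we get $\tr(K)=\m$. So the triple of $H$ is $(2,c,1)$.

\smallskip

\emph{Case 3: $n<c<2n$.} Put $l=c-n$, so that $1\le l<n$. Since
\[ \beta(l+1,2l)=1+\binom{l+1}{2}=\beta(r,c), \]
Case 1 provides the triple $(l+1,2l,b)$. Apply Lemma~\ref{pad} with $m=n-l$.

\smallskip

\emph{Case 4: $c=n$.} Then $b=1$. For $H=\{0\}\cup\{x\in\NN\mid x>r\}$ we have $L=\{1,\ldots,r-1\}$, $\Omega=\NN\setminus\{r\}$ and $\Omega+\Omega=\NN$. By \eqref{dictionary} the triple is $(r,r-1,1)$.
\end{proof}

\begin{Corollary}\label{sharp}
For all $d\ge1$, $r\ge2$ and $c\ge1$, there is a Cohen-Macaulay local domain $\SS$ of dimension $d$ with a canonical ideal such that
\[ r(\SS)\le r,\qquad \cdeg(\SS)=c,\qquad \bideg(\SS)=\Phi_{r-1}(c). \]
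If $c\ge2r-2$, then $\SS$ can be chosen of type exactly $r$. In particular, the bounds in {\rm Theorem~\ref{alldim}} are optimal in every dimension, and the ratio $\bideg/\cdeg$ is unbounded.
\end{Corollary}

\begin{proof}
Let $n=\min\{r-1,\lfloor c/2\rfloor\}$ if $c\ge2$, and $n=1$ if $c=1$. By Lemma~\ref{Phi}-(2), $\beta(n+1,c)=\Phi_{r-1}(c)$. Take $\RR=k[[H]]$ with triple $(n+1,c,\Phi_{r-1}(c))$, and let $\SS$ be the localization of $\RR[X_1,\ldots,X_{d-1}]$ at $(\m,X_1,\ldots,X_{d-1})$. It has type $n+1$. Every height one prime of $\SS$ other than $\m\SS$ contracts to zero in $\RR$, so $\SS$ is regular at such a prime. The ring $\SS/\m\SS$ is regular, and $\SS_{\m\SS}$ has the same degrees as $\RR$. Now apply \eqref{sums}. The last sentence of the statement follows from parts (2) and (4) of Lemma~\ref{Phi}.
\end{proof}

\begin{Question}
Our constructions do not control the embedding dimension. What is the optimal bound for $\bideg(\RR)$ in terms of $\cdeg(\RR)$ when the embedding dimension is fixed?
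\end{Question}

\section{The degrees of \texorpdfstring{$\AA=\m:\m$}{A=m:m}}

\noindent In this section $(\RR,\m)$ is a one-dimensional Cohen-Macaulay local ring with a canonical ideal $\C\subset\m$. A ring $\AA$ with $\RR\subset\AA\subset Q$ that is finite over $\RR$ is semilocal. We denote its maximal ideals by $\M_1,\ldots,\M_s$, and put $\AA_i=\AA_{\M_i}$ and $e_i=[\AA/\M_i:\RR/\m]$. The length count behind \cite[Theorem 8.3]{GGHHV} adapts to any such extension.

\begin{Proposition}\label{birational}
With this notation,
\[ \sum_{i=1}^s e_i\cdeg(\AA_i)=\cdeg(\RR)+\rme_0(\C:\AA)-\rme_0(\C)-2\lambda_\RR(\AA/\RR). \]
\end{Proposition}

\begin{proof}
The module $\D=\C:\AA\simeq\Hom_\RR(\AA,\C)$ is an $\m$-primary ideal of $\RR$ contained in $\C$. It is also an ideal of $\AA$, and $\D\AA_i$ is a canonical ideal of $\AA_i$ for each $i$ \cite[Theorem 3.3.7]{BH}. For every $j\ge1$,
\[ \sum_{i=1}^s e_i\,\lambda_{\AA_i}(\AA_i/\D^j\AA_i)=\lambda_\RR(\AA/\D^j)=\lambda_\RR(\AA/\RR)+\lambda_\RR(\RR/\D^j). \]
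Letting $j$ grow, we find $\sum e_i\,\rme_0(\D\AA_i)=\rme_0(\D)$. Subtracting the case $j=1$ gives
\[ \sum_{i=1}^s e_i\cdeg(\AA_i)=\rme_0(\D)-\lambda_\RR(\AA/\RR)-\lambda_\RR(\RR/\C)-\lambda_\RR(\C/\D). \]
Now $\lambda_\RR(\C/\D)=\lambda_\RR(\AA/\RR)$ by Theorem~\ref{facts}-(1), and $\lambda_\RR(\RR/\C)=\rme_0(\C)-\cdeg(\RR)$.
\end{proof}

\begin{Theorem}\label{mm}
Suppose that $\RR$ is not a DVR. Let $\AA=\m:\m$ and
\[ N=\cdeg(\RR)+\rme_0(\m)-2\,r(\RR). \]
\begin{enumerate}[{\rm (1)}]
\item $\sum_i e_i\cdeg(\AA_i)=N$.
\item $\sum_i e_i\,(r(\AA_i)-1)\le N$.
\item $\sum_i e_i\bideg(\AA_i)\le\Phi(N)$.
\item If $\AA$ is local and $N>0$, then $r(\AA)\ge2$ and $1\le\bideg(\AA)\le\beta(r(\AA),N/e_1)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\RR$ is not a DVR, $\AA=\RR:\m=\C:\m\C$. By Theorem~\ref{facts}-(1), we get $\C:\AA=\m\C$ and $\lambda_\RR(\AA/\RR)=\lambda_\RR(\C/\m\C)=r(\RR)$, as in \cite[Theorem 8.1]{GGHHV}. Moreover $\rme_0(\m\C)=\rme_0(\m)+\rme_0(\C)$, as one sees by enlarging the residue field and multiplying principal reductions. So (1) follows from Proposition~\ref{birational}.

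By Theorems~\ref{upper} and~\ref{alldim}, we have $r(\AA_i)-1\le\cdeg(\AA_i)$ and $\bideg(\AA_i)\le\Phi(\cdeg(\AA_i))$ for each $i$. Together with (1) and Lemma~\ref{Phi}-(3), this gives (2) and (3). Part (4) is Theorem~\ref{upper} applied to $\AA$, whose canonical degree is $N/e_1>0$.
\end{proof}

\begin{Remark}
For $s=1$, part (1) is \eqref{old}. For $s>1$ it corrects the expression $N\sum e_i^{-1}$ given for $\sum\cdeg(\AA_i)$ in \cite[Remark 8.5]{GGHHV}. For instance, let $\RR$ be the fiber product over $k$ of $k[[u]]$ and $k[[t^3,t^7,t^8]]$. Then $\AA=k[[u]]\times k[[t^3,t^4,t^5]]$, so $e_1=e_2=1$ and $\sum\cdeg(\AA_i)=N=1$, whereas $N\sum e_i^{-1}=2$.
\end{Remark}

The last theorem shows that the bounds of Theorem~\ref{mm} are attained, along with all intermediate values. It relies on the known link between almost Gorenstein rings and canonical ideals of $\m:\m$ (see \cite{BF} and \cite[Section 3]{DS2}).

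\begin{Theorem}\label{mmsharp}
Let $N\ge1$, and let $e$ be an integer that is sufficiently large in terms of $N$. For all integers $\rho,b$ with $2\le\rho\le N+1$ and $1\le b\le\beta(\rho,N)$, there is a numerical semigroup ring $(\RR,\m)$ with
\[ \rme_0(\m)=e,\qquad r(\RR)=e-N-1,\qquad \cdeg(\RR)=e-N-2,\qquad \bideg(\RR)=1, \]
such that $\AA=\m:\m$ is a numerical semigroup ring with
\[ r(\AA)=\rho,\qquad \cdeg(\AA)=N,\qquad \bideg(\AA)=b. \]
In particular, neither $r(\AA)$ nor $\bideg(\AA)$ is a function of $\rme_0(\m)$, $r(\RR)$, $\cdeg(\RR)$ and $\bideg(\RR)$.
\end{Theorem}

\begin{proof}
For each of the finitely many pairs $(\rho,b)$, choose by Theorem~\ref{main} a numerical semigroup with triple $(\rho,N,b)$. Let $e\ge N+3$ be larger than all their Frobenius numbers. Let $H$ be one of these semigroups, with $\Omega$ and $K$ as in Section 5. Then $e+\Omega$ is an ideal of $H$, so $H_0=\{0\}\cup(e+\Omega)$ is a numerical semigroup. The ring $\RR=k[[H_0]]$ has multiplicity $e$ and maximal ideal $\m=t^eK$. Hence $\AA=K:K=k[[H]]$. As in the proof of Theorem~\ref{mm},
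\[ r(\RR)=\lambda_\RR(\AA/\RR)=|\Omega\setminus(e+\Omega)|-|\Omega\setminus H|-1=e-N-1\ge2. \]
Theorem~\ref{mm}-(1) now gives
\[ \cdeg(\RR)=\cdeg(\AA)-e+2\,r(\RR)=e-N-2=r(\RR)-1. \]
Finally $\bideg(\RR)=1$ by Theorem~\ref{upper}.
\end{proof}

\end{document}
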